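# A short proof of Puhalskii's large deviation principle for coupled slow–fast diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhalskii proved a joint large deviation principle (LDP) for the slow component and the occupation measure of the fast component of a fully coupled diffusion with two time scales. We give a short proof of the full theorem from textbook tools. For the lower bound we use a control that is switched off in a small space-time cell once the fast process has spent the prescribed time there. A one-sided uniqueness lemma then identifies the limit, and the target path never has to be smoothed. The proof also removes a hypothesis that Puhalskii suggested might be superfluous.

## 1. Introduction

### 1.1 The theorem

Let $(X^\varepsilon,x^\varepsilon)$ be any continuous weak solution in $\mathbb R^n\times\mathbb R^l$ of

$$
\begin{aligned}
dX_t^\varepsilon&=A_t^\varepsilon(X_t^\varepsilon,x_t^\varepsilon)\,dt+\varepsilon^{1/2}B_t^\varepsilon(X_t^\varepsilon,x_t^\varepsilon)\,dW_t,\\
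dx_t^\varepsilon&=\varepsilon^{-1}a_t^\varepsilon(X_t^\varepsilon,x_t^\varepsilon)\,dt+\varepsilon^{-1/2}b_t^\varepsilon(X_t^\varepsilon,x_t^\varepsilon)\,dW_t .
\end{aligned}
$$

Here $W$ is a $k$-dimensional Wiener process, and the coefficients are measurable and locally bounded. The filtered probability space may depend on $\varepsilon$. Uniqueness is not assumed.

Put $\mu^\varepsilon(ds,dx)=\delta_{x^\varepsilon_s}(dx)\,ds$. It belongs to the space $\mathcal M$ of measures on $\mathbb R_+\times\mathbb R^l$ with Lebesgue time marginal. We give $\mathcal M$ the topology of locally uniform weak convergence of the paths $t\mapsto\mu([0,t]\times\cdot)$.

A function of $(s,u,x)$ is *Carathéodory* if it is measurable in $s$ and continuous in $(u,x)$. A property holds *uniformly* if, for all $T$ and $N$, it holds uniformly in $s\le T$, $|u|\le N$, $x\in\mathbb R^l$ and sufficiently small $\varepsilon$. The operators $\nabla$ and $\operatorname{div}$ act on $x$.

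**(H1)** $A^\varepsilon$ and $b^\varepsilon$ are uniformly bounded. For each $T$, both $u\cdot A^\varepsilon$ and $|B^\varepsilon|^2$ are at most $C_T(1+|u|^2)$ for $s\le T$, all $u,x$, and small $\varepsilon$. For all $T,N$,

$$
\lim_{R\to\infty}\limsup_{\varepsilon\to0}\ \sup_{s\le T,\,|u|\le N,\,|x|\ge R} a^\varepsilon_s(u,x)\cdot\frac{x}{|x|}=-\infty .
$$

**(H2)** $A^\varepsilon,B^\varepsilon,a^\varepsilon,b^\varepsilon$ converge to $A,B,a,b$, uniformly on bounded sets of $(s,u,x)$.

**(H3)** The matrix $c=bb^T$ is uniformly positive definite and is $C^1$ in $x$. The functions $A,B,a,b,\operatorname{div}c$ are Carathéodory. Both $a$ and $c$ are uniformly Lipschitz in $x$. The functions $A$, $B$, $b$, $a_s(u,0)$ and $a_s(u,x)-a_s(0,x)$ are uniformly bounded.

**(H4)** One of the following holds:

- (a) $BB^T-Bb^Tc^{-1}bB^T$ is uniformly positive definite;
- (b) $B=0$, and $A$ is uniformly Lipschitz in $u$;
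- (c) $A,B,a,b,\operatorname{div}c$ are uniformly Lipschitz in $u$.

**(H5)** At speed $1/\varepsilon$, $X_0^\varepsilon$ satisfies the LDP with a good rate function $I_0$, and $x_0^\varepsilon$ is exponentially tight.

Let $\Gamma$ be the set of pairs $(X,\mu)$ such that $X$ is absolutely continuous and $\mu=m_s(x)\,dx\,ds$ with $\sqrt{m_s}\in W^{1,2}(\mathbb R^l)$ for a.e. $s$. For such a pair, with coefficients evaluated at $(s,X_s,x)$, put

$$
\mathcal L_s=\sup_{\lambda\in\mathbb R^n,\ h\in C^1_c(\mathbb R^l)}\Big\{\lambda\cdot\Big(\dot X_s-\int Am_s\Big)+\int\nabla h\cdot\Big(\tfrac12\operatorname{div}(cm_s)-am_s\Big)-\tfrac12\int|B^T\lambda+b^T\nabla h|^2m_s\Big\}. \tag{1}
$$

Integrals with no indicated measure are taken over $\mathbb R^l$ with respect to $dx$.

**Theorem.** *Under (H1)–(H5), $(X^\varepsilon,\mu^\varepsilon)$ satisfies the LDP in $C(\mathbb R_+,\mathbb R^n)\times\mathcal M$ at speed $1/\varepsilon$. The rate function is good. It equals $I_0(X_0)+\int_0^\infty\mathcal L_s\,ds$ on $\Gamma$, and $+\infty$ off $\Gamma$.*

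This contains Theorem 2.1 of Puhalskii [11]; we use the numbering of the arXiv version. Hypotheses (H1), (H2) and (H5) are assumed there. His Conditions 2.1 and 2.2 imply (H3) and either (H4a) or (H4b). In particular, his continuity of $a$ in $u$, which is uniform in $x$ and locally uniform in time, bounds $a_s(u,x)-a_s(0,x)$ by a finite covering argument. As in [11], null sets of times are ignored.

### 1.2 Previous results

Large deviations for the slow component go back to Freidlin [7]. Veretennikov treated full dependence with a compact fast space and no slow noise [13]. He also treated slow noise when the fast diffusion coefficient does not depend on the slow variable [14]. Liptser [10] proved the joint LDP in dimension one, with an autonomous fast process and independent noises.

There are Hamilton–Jacobi approaches to the slow component [6, 9]. There are also weak convergence proofs for periodic fast variables [4, 12] and for finite-state fast processes [2].

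To my knowledge, the only proof in the generality of [11] is the one given there. It identifies large deviation limit points on a class of regular paths. This uses elliptic regularity, weighted Sobolev spaces, growth estimates for Poisson equations, and existence, uniqueness and stability of invariant densities. A three-parameter approximation then reaches general paths. That last step needs an additional convergence hypothesis, Condition 2.3, which [11] verifies for linearly confining drifts and for drifts of gradient type.

### 1.3 What is new

The proof below uses no Poisson equation, no external result on invariant measures, and no density theorem for regular paths. All the elliptic theory it needs is proved in the two lemmas of Section 2. It also gives more:

- Condition 2.3 is not needed. This confirms the suggestion in Remark 2.1 of [11].
- The derivatives of $c$ need not be Lipschitz.
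- Case (H4c) allows degenerate slow noise, arbitrarily correlated with the fast noise.

The new idea is in the lower bound. A target density $m$ of finite cost is stationary for the fast motion with an added drift $w\in L^2(m)$. This drift is too rough to apply directly. Instead, we give each small space-time cell a time budget equal to its target mass, and apply the cell average of the control only while that budget lasts.

By Jensen's inequality, the cost is then bounded on every sample path. In the limit, the occupation density $\rho$ solves

$$
L^*\rho=\operatorname{div}\big(w\,(\rho\wedge m)\big),
$$

where $L$ is the fast generator. Subtract the equation for $m$. The rough drift cancels on $\{\rho>m\}$, and a single test function shows that this set is null.

The other ingredients have known sources. The upper bound uses exponential martingales and Riesz representation, as in [11]. Lemma 1 follows the mollification method of [1], with the drift integrated by parts as in [11, Section 6]. The test function in Lemma 2 is Trudinger's; see [8, Theorem 10.7]. Occupation measures that record the control are standard in the weak convergence method [4]. Uniqueness for a controlled equation also drives the lower bounds in [2, 5].

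### 1.4 Reductions

We use two general facts.

- Suppose an exponentially tight family satisfies the lower bound for open sets and the upper bound for compact sets, with a lower semicontinuous rate function. Then it satisfies the LDP, and the rate function is good [3, Lemma 1.2.18].
- LDPs with good rate functions pass to projective limits. The resulting rate function is good and is the supremum of the projected ones [3, Theorem 4.6.1].

It therefore suffices to work on a fixed interval $[0,T]$. From now on $\mathcal M$ and $\Gamma$ refer to this interval, and $\mathbb S=C([0,T],\mathbb R^n)\times\mathcal M$. The paths $t\mapsto\mu([0,t]\times\cdot)$ are 1-Lipschitz in total variation, so the topology of $\mathcal M$ is that of weak convergence on $[0,T]\times\mathbb R^l$.

It also suffices to prove the LDP along an arbitrary sequence $\varepsilon\to0$, which we fix. Write $\gamma^\varepsilon=(X^\varepsilon,\mu^\varepsilon)$.

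## 2. Two lemmas on the fast generator

Let

$$
L_{s,u}h=\tfrac12\operatorname{tr}(c\nabla^2h)+a\cdot\nabla h,\qquad \hat a=a-\tfrac12\operatorname{div}c,
$$

and define $L^\varepsilon$ in the same way from $a^\varepsilon,b^\varepsilon$. In this section $s\le T$ and $|u|\le N$ are frozen, and constants are uniform in these parameters. For $m\in W^{1,1}$ and $h\in C_c^\infty$,

$$
\int m\,Lh=\int\nabla h\cdot\big(\hat am-\tfrac12c\nabla m\big). \tag{2}
$$

Put $V(x)=\sqrt{1+|x|^2}$. By (H1)–(H3) there is $C_0>0$ such that, for each $\kappa>0$ and a suitable $R_\kappa$,

$$
L^\varepsilon V+\tfrac12|(b^\varepsilon)^T\nabla V|^2\le C_0-\kappa\mathbf 1_{\{|x|>R_\kappa\}}\quad\text{for small }\varepsilon. \tag{3}
$$

Letting $\varepsilon\to0$ gives the same upper bound for $LV$.

Let $\zeta_R=\zeta(\cdot/R)$ for $R\ge1$, where $\zeta\in C_c^\infty$ takes values in $[0,1]$ and equals 1 near 0. Then $|\nabla\zeta_R|\le C/(1+|x|)$. Hence

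$$
|\operatorname{div}(\zeta_Ra)|\le C,\qquad \lim_{R\to\infty}\int|F||\nabla\zeta_R|=0\quad\text{whenever }\frac{F}{1+|x|}\in L^1. \tag{4}
$$

Fix a smooth probability density $\chi$, supported in the unit ball, with $\int|\nabla\chi|^2/\chi<\infty$. The normalized square of a bump function will do. Put $\chi_\eta=\eta^{-l}\chi(\cdot/\eta)$ for $\eta\le1$. On other functions and measures, a subscript $\eta$ denotes convolution with $\chi_\eta$.

**Lemma 1 (a priori bounds).** *Let $\rho$ be a probability measure and let $w\in L^2(\rho;\mathbb R^l)$. Suppose that $\int(Lh+w\cdot\nabla h)\,d\rho=0$ for all $h\in C_c^\infty$. Then $\rho$ has a density with $\sqrt\rho\in W^{1,2}$. With $\mathcal E=1+\int|w|^2d\rho$,*

$$
\|\nabla\rho\|_{L^1}^2\le\int\frac{|\nabla\rho|^2}{\rho}\le C\mathcal E,\qquad \rho(|x|>R_\kappa)\le\frac{C\mathcal E}{\kappa}.
$$

*Proof.* Taking $h=\chi_\eta(x-\cdot)$ shows that the smooth field

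$$
F(x)=\int\Big[\tfrac12c(y)\nabla\chi_\eta(x-y)-(a+w)(y)\chi_\eta(x-y)\Big]\rho(dy)
$$

is divergence free. Also $F/(1+|x|)\in L^1$. Write $F=\frac12c\nabla\rho_\eta-a\rho_\eta+e$. Since $a$ and $c$ are Lipschitz,

$$
|e(x)|\le\int\Big[C\eta|\nabla\chi_\eta(x-y)|+(C+|w(y)|)\chi_\eta(x-y)\Big]\rho(dy).
$$

Cauchy–Schwarz and the choice of $\chi$ give $\int|e|^2/\rho_\eta\le C\mathcal E$.

Test $\operatorname{div}F=0$ with $\zeta_R\log(1+\rho_\eta/\delta)$, where $\delta>0$. The logarithm is bounded, so (4) gives, as $R\to\infty$,

$$
\frac12\int\zeta_R\frac{c\nabla\rho_\eta\cdot\nabla\rho_\eta}{\rho_\eta+\delta}
=\int\zeta_R\,a\cdot\nabla\big[\Psi(\rho_\eta)\big]-\int\zeta_R\frac{e\cdot\nabla\rho_\eta}{\rho_\eta+\delta}+o(1).
$$

Here $\Psi(t)=t-\delta\log(1+t/\delta)\in[0,t]$. The first term on the right is at most $C$, by integration by parts and (4). Apply Young's inequality to the second term, and let $R\to\infty$ and then $\delta\to0$. We get $\int|\nabla\rho_\eta|^2/\rho_\eta\le C\mathcal E$.

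Thus $\sqrt{\rho_\eta}$ is bounded in $W^{1,2}$. By Rellich's theorem, along a sequence $\eta\to0$ it converges weakly in $W^{1,2}$ and strongly in $L^2_{\rm loc}$. The square of the limit is a density of $\rho$, and the gradient bounds follow.

For the tail bound, take $h=\Theta(V)$, where $\Theta$ is smooth, concave, zero for large arguments, and satisfies $0\le\Theta'\le1$. Then $Lh\le\Theta'(V)LV$, so

$$
\kappa\int_{|x|>R_\kappa}\Theta'(V)\,d\rho\le C_0+\int|w|\,d\rho .
$$

Let $\Theta'\uparrow1$. ∎

**Lemma 2 (uniqueness).** *Let $m$ and $\rho$ be probability densities, and let $w\in L^2(m\,dx;\mathbb R^l)$. Suppose that, for all $h\in C_c^\infty$,*

$$
\int\big(m\,Lh+m\,w\cdot\nabla h\big)=0,\qquad \int\big(\rho\,Lh+(\rho\wedge m)\,w\cdot\nabla h\big)=0 .
$$

*Then $\rho=m$.*

*Proof.* Lemma 1 applies to $m$. It also applies to $\rho$, with the drift $w(\rho\wedge m)/\rho$. Subtracting the equations and using (2), we see that

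$$
F=\tfrac12c\nabla(\rho-m)-\hat a(\rho-m)+w(m-\rho)^+
$$

is divergence free, with $F/(1+|x|)\in L^1$. Put

$$
q=1+\rho+m,\qquad \omega=e^{-|x|^2}q,\qquad r=\frac{\rho-m}{\omega},\qquad \beta=\tfrac12c\nabla\log\omega-\hat a .
$$

Lemma 1 and the linear growth of $\hat a$ give $\int|\beta|^2\omega<\infty$. On $\{r>0\}$ the term containing $w$ vanishes, and $F=\omega(\frac12c\nabla r+r\beta)$. For $\delta>0$ let

$$
\psi=\frac{r^+}{r^++\delta},\qquad f=\log\Big(1+\frac{r^+}{\delta}\Big).
$$

Then

$$
F\cdot\nabla\psi=\delta\,\omega\,\big(\tfrac12c\nabla f+\psi\beta\big)\cdot\nabla f. \tag{5}
$$

We claim that $\int F\cdot\nabla(\zeta_R\psi)=0$. Let $\psi^\eta$ be $\psi$ computed from $\rho_\eta,m_\eta$ in place of $\rho,m$. It is locally Lipschitz, so $\int F_\eta\cdot\nabla(\zeta_R\psi^\eta)=0$. As $\eta\to0$, these integrands converge a.e. to $F\cdot\nabla(\zeta_R\psi)$. The corner of $r^+$ is harmless, because $\nabla r=0$ a.e. on $\{r=0\}$. With $G=|F|+|\nabla\rho|+|\nabla m|+q$, Cauchy–Schwarz gives

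$$
|F_\eta\cdot\nabla(\zeta_R\psi^\eta)|\le C_{R,\delta}\,\frac{(G_\eta)^2}{q_\eta}\le C_{R,\delta}\Big(\frac{G^2}{q}\Big)_\eta .
$$

By Lemma 1, $G^2/q\in L^1_{\rm loc}$. So the integrands are uniformly integrable on the support of $\zeta_R$, which proves the claim.

Now use (5) and Young's inequality, and let $R\to\infty$ using (4). We obtain

$$
\int|\nabla f|^2\omega\le C\int|\beta|^2\omega ,
$$

with $C$ independent of $\delta$. The function $f$ vanishes on $\{\rho\le m\}$, which has positive measure because $\int\rho=\int m$. By Poincaré's inequality, $f$ is bounded in $L^2$ of each large ball, uniformly in $\delta$. But $f\uparrow\infty$ on $\{\rho>m\}$ as $\delta\downarrow0$. Hence $\rho\le m$ a.e., and so $\rho=m$. ∎

## 3. Tightness, the upper bound and the rate function

### 3.1 Exponential tightness

Let $\Omega_N=\{\sup_{s\le T}|X^\varepsilon_s|\le N,\ |x_0^\varepsilon|\le N\}$ and $f(u)=\log(1+|u|^2)$. By Itô's formula and (H1), for a suitable $C$ the process

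$$
\exp\{(f(X^\varepsilon_t)-f(X^\varepsilon_0)-Ct)/\varepsilon\}
$$

is a supermartingale. The maximal inequality and (H5) give $\lim_{N\to\infty}\limsup_\varepsilon\varepsilon\log\mathbf P(\Omega_N^c)=-\infty$.

Fix $N$ and $\eta>0$. On $\Omega_N$ the coefficients $A^\varepsilon,B^\varepsilon$ are bounded. For small $\delta$ and $\varepsilon$, the exponential martingale inequality gives

$$
\mathbf P\Big(\Omega_N,\ \sup_{|t-s|\le\delta}|X^\varepsilon_t-X^\varepsilon_s|>\eta\Big)\le C\delta^{-1}e^{-\eta^2/(C\delta\varepsilon)}.
$$

By Itô's formula again,

$$
\exp\Big\{V(x_t^\varepsilon)-V(x_0^\varepsilon)-\frac1\varepsilon\int_0^t\Big(L^\varepsilon V+\tfrac12|(b^\varepsilon)^T\nabla V|^2\Big)ds\Big\}
$$

is a supermartingale. Hence (3) gives, for small $\varepsilon$,

$$
\mathbf P\big(\Omega_N,\ \mu^\varepsilon(|x|>R_\kappa)>\eta\big)\le e^{1+N}e^{(C_0T-\kappa\eta)/\varepsilon}.
$$

Given $p>0$, choose $N$ with $\mathbf P(\Omega_N^c)\le e^{-p/\varepsilon}$ for small $\varepsilon$. For each $\eta=1/i$, choose $\delta$ and the radius so that both probabilities above are at most $2^{-i}e^{-p/\varepsilon}$ for every $\varepsilon$ in our sequence. The finitely many $\varepsilon$ not covered by the estimates are handled by decreasing $\delta$ and increasing the radius. By Arzelà–Ascoli and Prokhorov, the resulting constraints define a relatively compact set. Thus $\gamma^\varepsilon$ is exponentially tight.

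### 3.2 A continuity fact

**Lemma 3.** *Let $Y^\varepsilon\to Y$ in $C([0,T],\mathbb R^n)$. Let $\pi^\varepsilon\to\pi$ weakly, where the $\pi^\varepsilon(ds,dx,dy)$ are measures on $[0,T]\times\mathbb R^l\times\mathbb R^d$ with Lebesgue time marginal and $\sup_\varepsilon\int|y|^2d\pi^\varepsilon<\infty$. Let $\phi^\varepsilon$ be uniformly bounded and converge, uniformly on bounded sets, to a Carathéodory function $\phi$. Then*

$$
\int\phi_s^\varepsilon(Y_s^\varepsilon,x)\,(1,y)\,d\pi^\varepsilon\to\int\phi_s(Y_s,x)\,(1,y)\,d\pi .
$$

*The case $d=0$ is allowed.*

*Proof.* By tightness and the moment bound, we may insert a continuous compactly supported cutoff in $(u,x,y)$, with an arbitrarily small error. We may then replace $\phi^\varepsilon$ by $\phi$. The integrand now belongs to $L^1([0,T];C_0)$. Since the time marginal is fixed, we may approximate it in that norm by jointly continuous functions, for which the claim is clear. ∎

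### 3.3 The upper bound

A *test pair* is $\varphi=(\lambda,h)$ with $\lambda\in C_c^\infty((0,T);\mathbb R^n)$ and $h\in C_c^\infty((0,T)\times\mathbb R^l)$. For $\gamma=(X,\mu)\in\mathbb S$, with coefficients evaluated at $(s,X_s,x)$, put

$$
g_\varphi=B^T\lambda+b^T\nabla h,\qquad
\ell_\varphi(\gamma)=-\int_0^T\dot\lambda\cdot X\,ds-\int(\lambda\cdot A+Lh)\,d\mu,
$$

$$
\Phi_\varphi(\gamma)=\ell_\varphi(\gamma)-\tfrac12\int|g_\varphi|^2d\mu,\qquad J=\sup_\varphi\Phi_\varphi .
$$

A superscript $\varepsilon$ means that the $\varepsilon$-dependent coefficients are used. By Lemma 3 each $\Phi_\varphi$ is continuous, so $J$ is lower semicontinuous.

Itô's formula for $\lambda_s\cdot X_s^\varepsilon+\varepsilon h(s,x_s^\varepsilon)$ gives

$$
\ell^\varepsilon_\varphi(\gamma^\varepsilon)=\sqrt\varepsilon\int_0^Tg^\varepsilon_\varphi\cdot dW+\varepsilon\int_0^T\partial_sh(s,x_s^\varepsilon)\,ds. \tag{6}
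$$

Therefore $\mathbf E\big[e^{\Phi^\varepsilon_\varphi(\gamma^\varepsilon)/\varepsilon}\mid\mathcal F_0\big]\le C_\varphi$.

Fix $\gamma$, $\varphi$ and $\delta>0$. By Lemma 3, $\gamma$ has a neighbourhood $U$ on which $\Phi_\varphi^\varepsilon\ge\Phi_\varphi(\gamma)-\delta$ for all small $\varepsilon$. After shrinking $U$,

$$
\mathbf P(\gamma^\varepsilon\in U)\le C_\varphi\,e^{-(\Phi_\varphi(\gamma)-\delta)/\varepsilon}\,\mathbf P(|X_0^\varepsilon-X_0|\le\delta).
$$

By (H5) and a finite covering, the upper bound holds for compact sets, with rate function $I_0(X_0)+J(\gamma)$.

### 3.4 Identification of $J$

Call $v\in L^2(\mu;\mathbb R^k)$ a *control for $\gamma$* if

$$
\ell_\varphi(\gamma)=\int g_\varphi\cdot v\,d\mu\quad\text{for all test pairs }\varphi .
$$

It suffices to check this on a fixed countable dense family of test pairs. Write $\mu=m_s(dx)\,ds$. The condition says exactly that $X$ is absolutely continuous and that, for a.e. $s$,

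$$
\dot X_s=\int(A+Bv)\,dm_s,\qquad \int(Lh+bv\cdot\nabla h)\,dm_s=0\quad\text{for all }h\in C_c^\infty(\mathbb R^l). \tag{7}
$$

By Lemma 1, a pair that has a control lies in $\Gamma$ and satisfies $\nabla m/m\in L^2(\mu)$.

**Lemma 4.** *$J=\int_0^T\mathcal L_s\,ds$ on $\Gamma$, and $J=\infty$ off $\Gamma$. If $J(\gamma)<\infty$, then $\gamma$ has a control $v$ with $\frac12\int|v|^2d\mu=J(\gamma)$.*

*Proof.* On $\Gamma$, integration by parts gives $J\le\int_0^T\mathcal L_s\,ds$.

Suppose $J(\gamma)<\infty$. Both $\ell_\varphi$ and $g_\varphi$ are linear in $\varphi$, so scaling gives $|\ell_\varphi(\gamma)|\le\sqrt{2J(\gamma)}\,\|g_\varphi\|_{L^2(\mu)}$. The Riesz theorem yields a control $v$ with $\frac12\int|v|^2d\mu\le J(\gamma)$. In particular $\gamma\in\Gamma$.

By (2) and (7), the expression in braces in (1) equals $\int(g\cdot v-\frac12|g|^2)m_s$, where $g=B^T\lambda+b^T\nabla h$. This holds for smooth $h$, and hence for $h\in C_c^1$. Thus $\mathcal L_s\le\frac12\int|v|^2m_s$. Integrating in $s$ completes the proof. ∎

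## 4. The lower bound

Fix $\gamma=(X,\mu)$ with $I_0(X_0)+J(\gamma)<\infty$, and an open neighbourhood $U$ of $\gamma$. It remains to prove

$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathbf P(\gamma^\varepsilon\in U)\ge-I_0(X_0)-J(\gamma). \tag{8}
$$

Take $v$ from Lemma 4, and put

$$
z=(1,\ v,\ \nabla m/m)\in L^2(\mu;\mathbb R^d),\qquad d=1+k+l,\qquad N=1+\sup_{s\le T}|X_s| .
$$

### Step 1. Compensating for the slow variable

We first adjust $v$ so that $m_s$ stays stationary when the slow variable is at $u$ instead of $X_s$. In case (H4a), define the block matrices

$$
H=\begin{pmatrix}A&B&0\\ \hat a&b&-c/2\end{pmatrix},\qquad \Sigma=\begin{pmatrix}B\\ b\end{pmatrix}.
$$

In cases (H4b) and (H4c), keep only the bottom block rows. In every case $\Sigma\Sigma^T$ has a uniformly bounded inverse. In case (H4a) this follows from the Schur complement formula.

Let $M^0:\mathbb R^d\to\mathbb R^k$ be the projection onto the middle block, so that $M^0z=v$. For $|u|\le N$ set

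$$
M_s(u,x)=M^0+\big[\Sigma^T(\Sigma\Sigma^T)^{-1}\big]_s(u,x)\,\big[H_s(X_s,x)-H_s(u,x)\big].
$$

For $|u|>N$ set $M_s(u,x)=M_s(Nu/|u|,x)$. By (H3), $M$ is bounded and Carathéodory. By construction, $M_s(X_s,x)=M^0$ and

$$
H_s(u,x)\,\big(1,\ M_s(u,x)z,\ \nabla m/m\big)=H_s(X_s,x)\,z\qquad(|u|\le N). \tag{9}
$$

This identity has two consequences. First, its bottom row, together with (2) and (7), shows that for a.e. $s$,

$$
\int\big(L_{s,u}h+(bM)_s(u,x)z_s\cdot\nabla h\big)\,m_s=0\qquad(|u|\le N,\ h\in C_c^\infty). \tag{10}
$$

Second, $X$ is the only solution in $\{|u|\le N\}$, on any initial time interval, of

$$
\dot Y_s=\bar A_s(Y_s),\quad Y_0=X_0,\qquad\text{where }\ \bar A_s(u)=\int\big(A_s(u,x)+(BM)_s(u,x)z_s\big)m_s . \tag{11}
$$

Indeed, $X$ is a solution by (7). In case (H4a), the top row of (9) gives $\bar A_s(u)=\dot X_s$ for all $|u|\le N$. In the other two cases, $\bar A_s$ is Lipschitz with constant $C\int|z_s|m_s$, which is integrable in $s$.

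### Step 2. The control with time budgets

Fix $j\in\mathbb N$. Partition $[0,T)\times\mathbb R^l$ into cells $Q=\Delta\times D$, where $\Delta$ is a dyadic interval of length $2^{-j}T$ and $D$ is a dyadic cube of side $2^{-j}$. Let $z_Q$ be the $\mu$-average of $z$ on $Q$, with $z_Q=0$ if $\mu(Q)=0$. When $(s,x_s^\varepsilon)\in Q$, set

$$
\xi^\varepsilon_s=z_Q\,\mathbf 1\Big\{\int_0^s\mathbf 1_Q(t,x^\varepsilon_t)\,dt<\mu(Q)\Big\},\qquad
\alpha^\varepsilon_s=M_s(X_s^\varepsilon,x_s^\varepsilon)\,\xi_s^\varepsilon .
$$

These processes are progressively measurable. The control is on in $Q$ for a total time $\mu^\varepsilon(Q)\wedge\mu(Q)$. Therefore, on every sample path,

$$
\int_0^T\mathbf 1_Q(s,x_s^\varepsilon)\,\xi_s^\varepsilon\,ds=z_Q\,\big(\mu^\varepsilon(Q)\wedge\mu(Q)\big). \tag{12}
$$

For each time interval $\Delta$ of the partition and each convex $\Psi\ge0$ with $\Psi(0)=0$, Jensen's inequality gives

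$$
\int_\Delta\Psi(\xi^\varepsilon_s)\,ds\le\sum_{Q\subset\Delta\times\mathbb R^l}\Psi(z_Q)\mu(Q)\le\int_{\Delta\times\mathbb R^l}\Psi(z)\,d\mu. \tag{13}
$$

In particular $\int_0^T|\alpha^\varepsilon|^2ds\le\Lambda$, for a constant $\Lambda$ independent of $\varepsilon$ and $j$.

Near $\gamma$ the cost is almost optimal. Write $\alpha^\varepsilon=M^0\xi^\varepsilon+(M-M^0)\xi^\varepsilon$, and use $|\xi^\varepsilon|\le\kappa+(|\xi^\varepsilon|-\kappa)^+$. By (13), for any $\kappa>0$,

$$
\|\alpha^\varepsilon\|_{L^2[0,T]}\le\|v\|_{L^2(\mu)}+C\big\|(|z|-\kappa)^+\big\|_{L^2(\mu)}+\kappa\Big(\int|M_s(X_s^\varepsilon,x)-M^0|^2d\mu^\varepsilon\Big)^{1/2}.
$$

By Lemma 3, the last integral is a continuous function of $\gamma^\varepsilon$ that vanishes at $\gamma$. Given $\delta>0$, choose $\kappa$ large and then shrink $U$. We obtain, for all $\varepsilon$ and $j$,

$$
\tfrac12\int_0^T|\alpha^\varepsilon|^2ds\le J(\gamma)+\delta\qquad\text{on }\{\gamma^\varepsilon\in U\}. \tag{14}
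$$

### Step 3. Change of measure

Let $\Omega^*=\{|X_0^\varepsilon-X_0|<1/j\}\in\mathcal F_0$. By (H5), $\liminf\varepsilon\log\mathbf P(\Omega^*)\ge-I_0(X_0)$. Define

$$
Z=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^T\alpha^\varepsilon\cdot dW-\frac1{2\varepsilon}\int_0^T|\alpha^\varepsilon|^2ds\Big),\qquad d\tilde{\mathbf P}=Z\,d\mathbf P(\,\cdot\mid\Omega^*).
$$

Novikov's condition holds because the cost is bounded. So $\tilde W=W-\varepsilon^{-1/2}\int_0^\cdot\alpha^\varepsilon ds$ is a Wiener process under $\tilde{\mathbf P}$. Steps 4 and 5 will show that, for some $j$,

$$
\tilde{\mathbf P}(\gamma^\varepsilon\in U)\to1. \tag{15}
$$

This implies (8). Indeed,

$$
\mathbf P(\gamma^\varepsilon\in U)\ge\mathbf P(\Omega^*)\,\tilde{\mathbf E}\big[Z^{-1};\gamma^\varepsilon\in U\big],\qquad
\varepsilon\log Z=\sqrt\varepsilon\int_0^T\alpha^\varepsilon\cdot d\tilde W+\tfrac12\int_0^T|\alpha^\varepsilon|^2ds .
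$$

The martingale term has variance at most $\varepsilon\Lambda$. So (14) and (15) give (8) up to $\delta$, which is arbitrary.

The cost bound also gives tightness under $\tilde{\mathbf P}$. By Section 3.1, choose a compact $\mathcal K\subset\mathbb S$ with

$$
\limsup\varepsilon\log\mathbf P(\gamma^\varepsilon\notin\mathcal K)<-\Lambda-I_0(X_0).
$$

This set does not depend on $j$. Since $\mathbf E[Z^2\mid\Omega^*]\le e^{\Lambda/\varepsilon}$, Cauchy–Schwarz gives

$$
\tilde{\mathbf P}(\gamma^\varepsilon\notin\mathcal K)^2\le e^{\Lambda/\varepsilon}\,\frac{\mathbf P(\gamma^\varepsilon\notin\mathcal K)}{\mathbf P(\Omega^*)}\to0. \tag{16}
$$

### Step 4. The limit $\varepsilon\to0$

Let $\mathcal S_j$ be the set of $(Y,\nu)\in\mathcal K$ with $|Y_0-X_0|\le1/j$ for which some $\xi\in L^2(\nu;\mathbb R^d)$ satisfies:

- (i) $M_s(Y_s,x)\xi(s,x)$ is a control for $(Y,\nu)$;
- (ii) $\int_{\Delta\times\mathbb R^l}|\xi|^2d\nu\le\int_{\Delta\times\mathbb R^l}|z|^2d\mu$ for every time interval $\Delta$ of level $j$;
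- (iii) $\int_Q\xi\,d\nu=z_Q\,(\nu(Q)\wedge\mu(Q))$ for every cell $Q$ of level $j$.

**Claim.** *If $\mathcal S_j\subset U$, then (15) holds.*

*Proof.* For each test pair, (6) gives

$$
\ell_\varphi^\varepsilon(\gamma^\varepsilon)-\int_0^Tg^\varepsilon_\varphi\cdot\alpha^\varepsilon\,ds=\sqrt\varepsilon\int_0^Tg_\varphi^\varepsilon\cdot d\tilde W+O(\varepsilon). \tag{17}
$$

This tends to zero in $\tilde{\mathbf P}$-probability, by (16) and because $g_\varphi^\varepsilon$ is bounded on $\{\gamma^\varepsilon\in\mathcal K\}$.

Suppose (15) fails. Then, along a subsequence, we can pick one sample point in $\Omega^*$ for each $\varepsilon$ with two properties: $\gamma^\varepsilon\in\mathcal K\setminus U$, and the left side of (17) tends to zero for every $\varphi$ in the countable dense family.

At these sample points, consider $\pi^\varepsilon=\delta_{(x_s^\varepsilon,\xi_s^\varepsilon)}(dx,dy)\,ds$. By (13) and compactness of $\mathcal K$, a further subsequence satisfies $\gamma^\varepsilon\to(Y,\nu)\in\mathcal K\setminus U$ and $\pi^\varepsilon\to\pi$. Let $\xi(s,x)$ be the conditional mean of $y$ under $\pi$.

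Lemma 3 gives (i). Inequality (13), lower semicontinuity and Jensen's inequality give (ii). By (i) and Lemma 1, $\nu$ is absolutely continuous, so cell boundaries are $\nu$-null. Since $y$ is uniformly integrable, (12) passes to the limit and gives (iii). Thus $(Y,\nu)\in\mathcal S_j\setminus U$, a contradiction. ∎

### Step 5. The limit $j\to\infty$

**Claim.** *$\mathcal S_j\subset U$ for all large $j$.*

*Proof.* Let $(Y^j,\nu^j)\in\mathcal S_j$, with associated functions $\xi^j$, converge to $(Y,\nu)$ along a sequence $j\to\infty$. Since $\mathcal K$ is compact, it suffices to show that $(Y,\nu)=\gamma$. Clearly $Y_0=X_0$. Let $\tau=T\wedge\inf\{t:|Y_t|\ge N\}$, and write $\nu^j_t(x)$ for the density of $\nu^j$.

Fix $s<\tau$ at which (10) holds and which is a Lebesgue point of the following maps:

- $t\mapsto z_tm_t\in L^1(\mathbb R^l;\mathbb R^d)$, whose first component is $m_t$;
- $t\mapsto\int|z_t|^2m_t$;
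- $t\mapsto(A,B,a,b,M)_t$, with values in the continuous functions on $\{|u|,|x|\le R\}$, for every $R\in\mathbb N$.

Almost every $s<\tau$ qualifies, by Lebesgue's differentiation theorem for Bochner integrals. Let $\langle\cdot\rangle_j$ denote the time average over the interval of level $j$ that contains $s$. Define functions of $x$ by

$$
\rho^j=\langle\nu^j\rangle_j,\qquad p^j=\langle\xi^j\nu^j\rangle_j .
$$

*Compactness.* By (ii) and the choice of $s$,

$$
\sup_j\Big\langle\int|\xi^j|^2\nu^j\Big\rangle_j<\infty. \tag{18}
$$

Apply Lemma 1 to $\nu^j_t$, using (i), and average in $t$. This shows that $(\rho^j)$ is tight and bounded in $W^{1,1}$. By Rellich's theorem it is relatively compact in $L^1(\mathbb R^l)$. By (18) and Cauchy–Schwarz, $(|p^j|)$ is tight and bounded in $L^1$. Consider any subsequence along which $\rho^j\to\rho$ in $L^1$.

*The limit of $p^j$.* Let $\Pi_j$ denote averaging over the spatial cubes of level $j$. Condition (iii) says that

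$$
\Pi_jp^j=\Pi_j\langle zm\rangle_j\cdot\Big(1\wedge\frac{\Pi_j\rho^j}{\Pi_j\langle m\rangle_j}\Big),
$$

with both sides zero where the denominator vanishes. The $\Pi_j$ are contractions of $L^1$ that converge strongly to the identity. So the first factor tends to $z_sm_s$ in $L^1$. The second factor is bounded, and tends to $1\wedge(\rho/m_s)$ locally in measure on $\{m_s>0\}$. Hence $\Pi_jp^j\to z_s(\rho\wedge m_s)$ in $L^1$.

For $\phi\in C_c$ we have $\int\phi\,(p^j-\Pi_jp^j)=\int(\phi-\Pi_j\phi)\,p^j\to0$. Together with tightness, this gives

$$
\int\phi\,p^j\to\int\phi\,z_s\,(\rho\wedge m_s)\qquad\text{for all bounded continuous }\phi. \tag{19}
$$

*Freezing the coefficients.* Let $\phi$ be one of $A$, $BM$, $Lh$ or $(\nabla h)^TbM$, where $h\in C_c^\infty(\mathbb R^l)$. The choice of $s$, the uniform convergence $Y^j\to Y$, and tightness of $(\rho^j)$ give

$$
\Big\langle\int|\phi_t(Y^j_t,x)-\phi_s(Y_s,x)|^2\,\nu^j_t\Big\rangle_j\to0,
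$$

where the average is in $t$. Now average the two equations (7) for $(Y^j,\nu^j)$. By (18) and Cauchy–Schwarz, we may freeze their coefficients at $(s,Y_s)$ with an error $o(1)$.

*Identification.* By (19), the averaged fast equation converges to

$$
\int\big(\rho\,L_{s,Y_s}h+(\rho\wedge m_s)\,w\cdot\nabla h\big)=0,\qquad w=(bM)_s(Y_s,\cdot)\,z_s\in L^2(m_s).
$$

By (10) and Lemma 2, $\rho=m_s$. Since the subsequence was arbitrary, $\rho^j\to m_s$ in $L^1$, and (19) holds with $\rho=m_s$ along our whole sequence. The averaged slow equation then gives

$$
\langle\dot Y^j\rangle_j\to\bar A_s(Y_s).
$$

These conclusions hold for a.e. $s<\tau$. As functions of $s$, the averages $\langle\dot Y^j\rangle_j$ are bounded in $L^2[0,T]$, by (7) and (ii). They are the derivatives of the piecewise linear interpolants of $Y^j$, which converge to $Y$. Integrating shows that $Y$ solves (11) on $[0,\tau]$. Hence $Y=X$ there, and the choice of $N$ forces $\tau=T$.

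Finally, $\langle\nu^j\rangle_j\to m_s$ in $L^1$ for a.e. $s\le T$. Averaging over time intervals of vanishing length does not change weak limits, so $\nu=\mu$. ∎

Steps 4 and 5 prove (15), and hence the lower bound (8). Together with Section 3 and the reductions of Section 1.4, this proves the Theorem. ∎
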